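\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}

\title{Ollivier Ricci flow and efficient couplings in acute triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study couplings of reflected Brownian motions in an acute triangle. Burdzy and Kendall showed that the classical couplings are in general too slow in such a domain. This left open whether any Markovian coupling meets at the rate given by the spectral gap. Our main result is that every acute triangle admits such a coupling. The proof builds a weighted graph on the triangle from two of its altitudes, and shows that the heat flow preserves monotonicity along its edges. As a consequence, the Ollivier Ricci flow on this graph has a solution whose weights never vanish. We also prove that this solution, after normalization, converges to weights of constant curvature.
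\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} improves a Riemannian metric by deforming it according to its curvature. Ollivier \cite{Oll} defined a curvature $\kappa$ for Markov chains, which measures how fast two copies of the chain can be drawn together, and proposed the analogous equation
\begin{equation}\label{eq:flow}
\frac{d}{dt}w_e(t)=-\kappa_e(t)\,w_e(t)
\end{equation}
for the length $w_e$ of an edge $e$. Bai, Lin, Lu, Wang and Yau \cite{BLLWY} proved that this flow is well posed on finite weighted graphs. They treat the edge weights as the unknown, and they control the curvature through its dual expression in terms of Lipschitz functions \cite{MW}. Their flow runs until an edge degenerates or ceases to be a shortest path, and then surgery is performed. Convergence of a discrete time version with surgery was proved in \cite{LM}.

When the Markov process is held fixed, \eqref{eq:flow} can be read as a search for the metric in which coupling works best. We study a related problem about Brownian motion. Let $\lambda$ be the spectral gap of reflected Brownian motion in a planar domain, and let $\tau$ be the meeting time of two coupled copies. From typical starting points, $\PP(\tau>t)$ cannot decay faster than $e^{-\lambda t}$. A coupling that attains this exponent is called \emph{efficient}. Efficient couplings exist if one copy may look into the future of the other \cite{Gri}. The problem is to find them without looking ahead.

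Burdzy and Kendall \cite{BK} studied this problem in triangles. They proved that the mirror coupling is efficient in obtuse triangles. In acute triangles with three different angles, they proved that neither the mirror coupling nor the synchronous coupling is efficient. This leads to the following questions for an acute triangle.
\begin{enumerate}
\item Is there an efficient coupling that does not look into the future?
\item Can the coupled pair be a Markov process?
\item Are there edge weights for which the curvature is constant and equal to $\lambda$?
\end{enumerate}
The first two make up the problem ``Efficient couplings in acute triangles'' in Burdzy's list \cite{Bur}. To our knowledge it has been open, apart from symmetric starting points in isosceles triangles, where a fixed mirror can be used.

We answer all three questions affirmatively for every acute triangle. The main Theorem~\ref{thm:main} gives, from any two starting points, a co-adapted coupling with
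\[
\PP(\tau>t)\le Ke^{-\lambda t}.
\]
It also gives an efficient Markovian coupling from any two starting points. If the points are comparable in a certain partial order, this coupling can be taken time-homogeneous and satisfies the displayed bound.

The method is as follows. We join points of the triangle by segments, circular arcs and reflections, all determined by the two altitudes drawn from the ends of a longest side. We give an edge $y\to x$ the weight $u(t,x)-u(t,y)$, where $u$ solves the heat equation. The central step, Theorem~\ref{thm:cone}, shows that these weights keep their sign. Consequently they solve \eqref{eq:flow}, surgery is never needed, and they decay like $e^{-\lambda t}$. Duality converts Theorem~\ref{thm:cone} into a coupling.

Several ingredients come from earlier work. The link between efficiency and monotonicity is the guiding principle of \cite{BK}. Distances adapted to an eigenfunction are used in \cite{CW}, and checking contraction on edges alone is path coupling \cite{BD}. Invariant cones of monotone functions were used for the hot spots problem in obtuse triangles and lip domains \cite{BB,AB}. Judge and Mondal \cite{JM} solved that problem for acute triangles, and Chen, Gui and Yao \cite{CGY} located the extrema and proved monotonicity properties. Directional and angular derivatives of eigenfunctions appear in both papers, and comparison by reflection appears in \cite{CGY}. We do not use their results. What we add is a system of such inequalities that the heat flow preserves for arbitrary initial data, and the coupling obtained from it.

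Section~\ref{sec:notation} collects definitions and the results we quote. Section~\ref{sec:flow} constructs the graph and solves the flow. Section~\ref{sec:couplings} produces couplings that follow the solution. Section~\ref{sec:convergence} proves the main theorem and the convergence of the normalized flow.

\section{Notations and lemmas}\label{sec:notation}

Let $D$ be a closed triangle with acute angles. Reflected Brownian motion in $D$ has generator $L=\frac12\Delta$ with Neumann boundary conditions. We use its standard properties \cite{BH,Tan}. Its semigroup $P_t$ is a Feller semigroup on $C(D)$ with a bounded continuous density for $t>0$. Its law on path space depends continuously on the starting point. The eigenfunctions of $L$ are continuous and separate points.

Let $\lambda<\lambda'$ be the two smallest distinct positive eigenvalues of $-L$, and let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda$. For $f\in C(D)$ with mean $\bar f$, the spectral expansion gives
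\begin{equation}\label{eq:spectral}
\|P_tf-\bar f-e^{-\lambda t}\Pi f\|_\infty\le K_f\,e^{-\lambda't},\qquad t\ge0 .
\end{equation}

\begin{definition}
A pair $(X,Y)$ of continuous $D$-valued processes is a \emph{co-adapted coupling} if, for every $f$ in the domain of $L$,
\[
f(X_t)-\int_0^tLf(X_s)\,ds\quad\text{and}\quad f(Y_t)-\int_0^tLf(Y_s)\,ds
\]
are martingales for one common filtration. It is \emph{Markovian} if, in addition, the pair is a Markov process. We put $\tau=\inf\{t:X_t=Y_t\}$. The coupling is \emph{efficient} if $\limsup_{t\to\infty}t^{-1}\log\PP(\tau>t)\le-\lambda$.
\end{definition}

A co-adapted coupling remains co-adapted if $Y$ is replaced by $X$ after time $\tau$. So if it starts from $(x,y)$ and $L\varphi=-\lambda\varphi$, then
\begin{equation}\label{eq:lower}
e^{-\lambda t}|\varphi(x)-\varphi(y)|\le(\max\varphi-\min\varphi)\,\PP(\tau>t).
\end{equation}
This is why the exponent $\lambda$ cannot be improved.

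\begin{definition}
Consider a graph with vertex set $D$ and edge weights $w\ge0$. Let $Lip(w)$ be the set of $g\in C(D)$ such that $|g(x)-g(y)|\le w(x,y)$ on every edge. The \emph{transportation distance} is
\[
W_w(\mu,\nu)=\sup_{g\in Lip(w)}\int g\,d(\mu-\nu).
\]
The \emph{Ollivier curvature} of an edge of positive weight is
\[
\kappa(x,y)=\lim_{h\downarrow0}\frac1h\Big(1-\frac{W_w(P_h(x,\cdot),P_h(y,\cdot))}{w(x,y)}\Big),
\]
whenever the limit exists.
\end{definition}

We pass between functions and couplings by the following duality.

\begin{theorem}[Nachbin \cite{Nac}, Strassen \cite{Str}; see also \cite{KKO}]\label{thm:strassen}
Let $\preceq$ be a closed partial order on a compact metric space. Then $y\preceq x$ if and only if $f(y)\le f(x)$ for every continuous increasing $f$. If probability measures $\mu,\nu$ satisfy $\int f\,d\nu\le\int f\,d\mu$ for all such $f$, then $(\mu,\nu)$ has a coupling supported on $\{(x,y):y\preceq x\}$.
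\end{theorem}

Next we recall Markov selection. Let $E$ be a closed subset of $D\times D$. We also allow $E=[0,\infty)\times D\times D$, where the first coordinate is a clock running at unit speed. Write $\bZ_t$ for the canonical process on $C([0,\infty),E)$. For $\bz\in E$, let $\cC(\bz)$ be the set of laws of co-adapted couplings that start at $\bz$ and stay in $E$. These laws solve a martingale problem with continuous test functions, and their marginals are tight. Hence they have the usual properties:
\begin{itemize}
\item[(C1)] Each $\cC(\bz)$ is convex. The set of $(\bz,Q)$ with $Q\in\cC(\bz)$ and $\bz$ in a given compact set is compact.
\item[(C2)] Given the past at a bounded stopping time $T$, the conditional law of the future belongs to $\cC(\bZ_T)$ almost surely.
\item[(C3)] Following a member of $\cC(\bz)$ until $T$, and then a measurably chosen member of $\cC(\bZ_T)$, gives a member of $\cC(\bz)$.
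\end{itemize}

\begin{theorem}[Krylov \cite{Kry}; see {\cite[Chapter 12]{SV}}]\label{thm:krylov}
Suppose that every $\cC(\bz)$ is nonempty. Let $k:E\to[0,\infty)$ be lower semicontinuous, and suppose that
\[
v(\bz)=\inf_{Q\in\cC(\bz)}\EE_Q\int_0^\infty e^{-t}k(\bZ_t)\,dt
\]
is finite for all $\bz$. Then there is a Borel, time-homogeneous, strong Markov family $Q_\bz\in\cC(\bz)$ attaining the infimum.
\end{theorem}

The selection argument uses only (C1)--(C3), and we recall it for this form of the statement. The cost is affine and lower semicontinuous in $Q$. Its minimizers therefore form a nonempty compact convex set, which depends measurably on $\bz$. They inherit (C2) and (C3), because the cost splits at $T$ and a non-optimal future could be replaced by an optimal one. One then minimizes in turn $\EE_Q\int_0^\infty e^{-at}g(\bZ_t)\,dt$, for rational $a>0$ and $g$ in a countable dense subset of $C_0(E)$. The laws that survive all these steps satisfy (C2) and (C3), and their one-dimensional distributions are determined by $\bz$. Hence they are unique and strong Markov.

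Finally, we need two facts about elliptic equations. Throughout, $h>0$.

\begin{lemma}[{\cite[Chapter 4]{Grs}}]\label{lem:reg}
If $f\in C(D)$, the solution of $u-h\Delta u=f$ with Neumann conditions belongs to $W^{2,q}$ for some $q>2$, and hence to $C^1(D)$.
\end{lemma}

In particular, $\nabla u$ is tangent to each side and vanishes at the vertices. The even extensions of $u$ and $f$ across an open side satisfy the same equation.

\begin{lemma}[Strong maximum principle and Hopf's lemma]\label{lem:max}
Let $G\ge0$ be continuous on an open set. Suppose that $G-h\Delta G\ge b$ in the sense of distributions, where $b$ is continuous and positive. Then $G>0$. If moreover $G$ is $C^1$ up to an open boundary segment on which it vanishes, then its inward normal derivative there is positive.
\end{lemma}

\section{Ricci flow process on a triangle}\label{sec:flow}

Label the vertices so that $AB$ is a longest side. Take $A=(0,0)$ and $B=(c,0)$, with $C$ in the upper half-plane. Let $\alpha,\beta$ be the angles at $A,B$.

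The altitude $\ell_B=BF_B$ divides $D$ into the closed triangles $T_B=ABF_B$ and $S_B=BCF_B$. The altitude $\ell_A=AF_A$ divides $D$ into $T_A=ABF_A$ and $S_A=ACF_A$; see Figure~\ref{fig}. Let $\sigma_A,\sigma_B$ be the reflections in these altitudes. Since $|BC|\le|BA|$ and $|AC|\le|AB|$, we have
\begin{equation}\label{eq:fold}
\sigma_B(S_B)\subset T_B,\qquad\sigma_A(S_A)\subset T_A .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (A) at (0,0); \coordinate (B) at (6,0); \coordinate (C) at (3.6,4.2);
\coordinate (FB) at (2.541,2.965); \coordinate (FA) at (4.523,2.585);
\fill[black!10] (A)--(B)--(FB)--cycle;
\draw[thick] (A)--(B)--(C)--cycle;
\draw[dashed] (B)--(FB); \draw[dashed] (A)--(FA);
\node[left] at (A) {$A$}; \node[right] at (B) {$B$}; \node[above] at (C) {$C$};
\node[above left] at (FB) {$F_B$}; \node[above right] at (FA) {$F_A$};
\draw[->,thick] (1.75,1.4)--(2.27,2.01); \node at (2.6,1.95) {$e_B$};
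\draw[->,thick] (3.01,0.26) arc (175:155:3); \node at (3.5,0.6) {$R_B$};
\end{tikzpicture}
\caption{The triangle $T_B$ (shaded) and its two vector fields.}\label{fig}
\end{figure}

We use four vector fields:
\[
e_B=(\cos\alpha,\sin\alpha),\quad e_A=(\cos\beta,-\sin\beta),\quad R_B(p)=(p_2,c-p_1),\quad R_A(p)=(p_2,-p_1).
\]
Thus $e_B$ is the direction from $A$ to $C$, and $e_A$ is the direction from $C$ to $B$. The fields $R_B$ and $R_A$ generate the clockwise rotations about $B$ and $A$. Let $n_B=(-\sin\alpha,\cos\alpha)$ be the outer normal of $AC$. Then
\begin{equation}\label{eq:fields}
e_B\cdot R_B(p)=n_B\cdot(p-B),\qquad n_B\cdot R_B(p)=e_B\cdot(B-p).
\end{equation}
On $T_B$ the first quantity is at least $|p-B|\sin\alpha$. The second is positive on $T_B\setminus\ell_B$ and zero on $\ell_B$.

\begin{definition}\label{def:graph}
For distinct $x,y\in D$, there is an oriented edge $y\to x$ in each of the following cases:
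\begin{enumerate}
\item an integral curve of $e_B$ or of $R_B$ runs from $y$ to $x$ inside $T_B$;
\item an integral curve of $e_A$ or of $R_A$ runs from $y$ to $x$ inside $T_A$;
\item $x\in S_B$ and $y=\sigma_Bx$;
\item $y\in S_A$ and $x=\sigma_Ay$.
\end{enumerate}
Let $\cM$ be the cone of $f\in C(D)$ with $f(y)\le f(x)$ on every edge $y\to x$. Let $\preceq$ be the smallest closed, reflexive and transitive relation containing all edges, and put $\cS=\{(x,y):y\preceq x\}$.
\end{definition}

The cone $\cM$ is closed, and it consists exactly of the continuous $\preceq$-increasing functions. Exchanging the names of $A$ and $B$ and reversing all edges leaves the definition unchanged. We refer to this as \emph{the symmetry}. Three observations will be used below.

First, let $r_A(p)=|p-A|$ and $r_B(p)=|p-B|$. Then $r_A$ and $-r_B$ belong to $\cM$. By the symmetry it suffices to check $r_B$. It is preserved by $R_B$ and $\sigma_B$. It does not increase along the other edges, because
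\begin{itemize}
\item $e_B\cdot(p-B)\le0$ on $T_B$;
\item $e_A\cdot(p-B)\le0$ on $D$, the angle $\beta$ being acute;
\item $R_A\cdot(p-B)=-cp_2\le0$;
\item $\sigma_A$ moves $S_A$ to the side of $\ell_A$ containing $B$.
\end{itemize}
The pair $(r_A,r_B)$ determines a point of $D$, so $\preceq$ is a partial order. The coordinate function $\xi(p)=p_1=(r_A^2-r_B^2+c^2)/2c$ therefore satisfies
\begin{equation}\label{eq:strict}
\xi(x)>\xi(y)\quad\text{whenever $y\preceq x$ and $y\neq x$.}
\end{equation}

Second, we have
\begin{equation}\label{eq:horizontal}
(1,0)=\frac{\sin\beta\;e_B+\sin\alpha\;e_A}{\sin(\alpha+\beta)} .
\end{equation}
So every $f\in\cM$ is nondecreasing along horizontal segments inside the triangle $T_A\cap T_B$. By continuity this includes the side $AB$.

Third, $A\preceq p\preceq B$ for every $p\in D$. Indeed, apply $\sigma_A$ if $p\in S_A$, then follow $e_A$ down to $AB$, and then follow $AB$ to $B$. No $f\in\cM$ decreases on the way, so $p\preceq B$ by Theorem~\ref{thm:strassen}. The symmetry gives $A\preceq p$.

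\subsection{Existence of the solution}

\begin{theorem}\label{thm:cone}
For every $t\ge0$ we have $P_t\cM\subset\cM$.
\end{theorem}

Since $P_tf$ is the uniform limit of $(I-\frac tnL)^{-n}f$, the theorem follows from the next lemma.

\begin{lemma}\label{lem:resolvent}
If $f\in\cM$ and $u-h\Delta u=f$ with Neumann conditions, then $u\in\cM$.
\end{lemma}

\begin{proof}
For a $C^1$ function $g$, put
\[
\mathcal D_1g=e_B\cdot\nabla g\ \text{ on }T_B,\qquad
\mathcal D_2g=R_B\cdot\nabla g\ \text{ on }T_B,\qquad
\mathcal D_3g=g-g\circ\sigma_B\ \text{ on }S_B .
\]
The last definition makes sense by \eqref{eq:fold}. Let $l(p)=\cos\alpha\;e_B\cdot p$ and $b_i=\mathcal D_il$, so that
\[
b_1=\cos\alpha,\qquad b_2=\cos\alpha\;n_B\cdot(p-B),\qquad b_3=2\cos\alpha\,\operatorname{dist}(p,\ell_B).
\]
Consider the ratios $q_i=\mathcal D_iu/b_i$. By Lemma~\ref{lem:reg}, they extend continuously to their closed domains, with
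\[
q_2(B)=0,\qquad q_3=q_1\ \text{ on }\ell_B .
\]
Here the first extension uses $\nabla u(B)=0$ and $b_2\ge|p-B|\sin\alpha\cos\alpha$. The symmetry defines three more ratios $q_1',q_2',q_3'$ on $T_A,T_A,S_A$. In particular $q_1'=e_A\cdot\nabla u/\cos\beta$.

Let $-\mu$ be the minimum of all six ratios. We must prove $\mu\le0$. Suppose instead that $\mu>0$. We shall show that $q_1,q_2,q_3>-\mu$ everywhere. The same then holds for the other three ratios by the symmetry, which is a contradiction.

Put $U=u+\mu l$ and $G_i=\mathcal D_iU=b_i(q_i+\mu)\ge0$. The operators $\mathcal D_i$ commute with $\Delta$, the function $l$ is harmonic, and $f\in\cM$. Therefore, in the sense of distributions,
\begin{equation}\label{eq:super}
G_i-h\Delta G_i=\mathcal D_if+\mu b_i\ge\mu b_i>0
\end{equation}
in the interior of the domain of $G_i$. Reflection in the line $AC$ preserves $l$ and $e_B$ and commutes with $\sigma_B$. Hence \eqref{eq:super} also holds for $G_1$ and $G_3$ in the interiors of $T_B$ and $S_B$ doubled across $AC$.

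\smallskip
\emph{Step 1: the ratio $q_3$.} By Lemma~\ref{lem:max}, $G_3>0$ in the interior of $S_B$ and on the open segment $F_BC$.

Let $p$ lie on the open side $BC$. There $R_B$ is an outer normal, so $R_B\cdot\nabla u(p)=0$. The reflection $\sigma_B$ reverses rotations about $B$. Hence
\[
R_B\cdot\nabla G_3(p)=\mu\cos\alpha\;n_B\cdot(p-B)+G_2(\sigma_Bp)>0 .
\]
So $G_3$ strictly decreases as we enter $S_B$ from $p$ along the normal. As $G_3\ge0$, this forces $G_3(p)>0$.

At the vertex $C$ we have $\nabla u(C)=0$, and so
\[
e_B\cdot\nabla G_3(C)=\mu\cos\alpha+G_1(\sigma_BC)>0 .
\]
The direction $-e_B$ leads from $C$ along a side of $S_B$, so $G_3(C)>0$ as well. We have shown that $G_3>0$ on $S_B\setminus\ell_B$.

On $\ell_B$ the function $G_3$ vanishes, and its inward normal derivative is $2G_1$. In the doubled triangle, every point of $\ell_B\setminus\{B\}$, including $F_B$, lies on an open boundary segment. Hopf's lemma gives $G_1>0$ at these points. Also $G_1(B)=\mu\cos\alpha>0$. Thus $q_3=q_1>-\mu$ on $\ell_B$, and $q_3>-\mu$ on all of $S_B$.

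\smallskip
\emph{Step 2: the ratio $q_1$.} By Lemma~\ref{lem:max}, $G_1>0$ in the interior of $T_B$ and on the open segment $AF_B$. It is positive on $\ell_B$ by Step 1, and $G_1(A)=\mu\cos\alpha>0$. Only the open side $AB$ remains.

Put $H=\partial_1u+\mu$. By \eqref{eq:horizontal}, on $T_A\cap T_B$ we have
\[
H=\frac{\sin\beta\cos\alpha\,(q_1+\mu)+\sin\alpha\cos\beta\,(q_1'+\mu)}{\sin(\alpha+\beta)}\ge0 .
\]
Double $T_A\cap T_B$ across $AB$. The even extension of $f$ is nondecreasing in the horizontal direction, by our second observation. Hence $H-h\Delta H\ge\mu$ in the interior of the doubled triangle, and $H>0$ on the open side $AB$. There $\partial_2u=0$, so $G_1=H\cos\alpha>0$.

\smallskip
\emph{Step 3: the ratio $q_2$.} By Lemma~\ref{lem:max}, $G_2>0$ in the interior of $T_B$. We check the three sides away from $B$.
\begin{itemize}
\item On $\ell_B$ we have $R_B=|p-B|\,e_B$, so $G_2=|p-B|\,G_1>0$.
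\item On $AF_B$ the gradient of $U$ is parallel to $e_B$, so $G_2=(e_B\cdot R_B)\,G_1>0$.
\item On $AB$ the field $R_B$ is normal to the side, so $G_2=\mu b_2>0$.
\end{itemize}
Finally $q_2(B)=0>-\mu$.

This contradiction shows that all six ratios are nonnegative, that is, $u\in\cM$.
\end{proof}

For $(x,y)\in\cS$ and $t\ge0$, define
\begin{equation}\label{eq:weights}
w_t(x,y)=P_t\xi(x)-P_t\xi(y).
\end{equation}

\begin{corollary}\label{cor:flow}
The weights $w_t$ are positive on all edges for all $t\ge0$, every edge is a shortest path between its ends, and $w_t$ solves the Ricci flow \eqref{eq:flow} for $t>0$.
\end{corollary}

\begin{proof}
Let $y\to x$ be an edge. By Theorems~\ref{thm:cone} and~\ref{thm:strassen}, the measures $P_t(x,\cdot)$ and $P_t(y,\cdot)$ have a coupling supported on $\cS$. They are different measures, since eigenfunctions separate points. So \eqref{eq:strict} gives $w_t(x,y)>0$. Any path from $y$ to $x$ has length at least $P_t\xi(x)-P_t\xi(y)$, so the edge is a shortest path.

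Now let $f\in\cM$, and give each edge the weight $w(x,y)=f(x)-f(y)$. A function $g$ lies in $Lip(w)$ exactly when $f\pm g\in\cM$. In that case $P_h(f-g)\in\cM$, so $P_hg(x)-P_hg(y)\le P_hf(x)-P_hf(y)$. Equality holds for $g=f$. Hence
\begin{equation}\label{eq:exact}
W_w(P_h(x,\cdot),P_h(y,\cdot))=P_hf(x)-P_hf(y).
\end{equation}
For $f=P_t\xi$ the right side is $w_{t+h}(x,y)$. Letting $h\downarrow0$ gives $\kappa=-w_t'/w_t$.
\end{proof}

\section{Couplings along the Ricci flow}\label{sec:couplings}

In this section the sets $\cC(\bz)$ refer to $E=\cS$. Thus they consist of co-adapted couplings with $Y_t\preceq X_t$ for all $t$. Every such coupling started from $(x,y)$ satisfies
\begin{equation}\label{eq:mean}
\xi(X_t)-\xi(Y_t)\ge0,\qquad\EE\,[\xi(X_t)-\xi(Y_t)]=w_t(x,y).
\end{equation}

\begin{lemma}\label{lem:nonempty}
For every $\bz\in\cS$, the set $\cC(\bz)$ is nonempty.
\end{lemma}

\begin{proof}
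Fix $h=2^{-n}$. By Theorems~\ref{thm:cone} and~\ref{thm:strassen}, for each $(x,y)\in\cS$ there is a coupling of $P_h(x,\cdot)$ and $P_h(y,\cdot)$ supported on $\cS$. These couplings form compact sets with a closed graph, so one can be chosen measurably in $(x,y)$.

Run the resulting Markov chain from $\bz$ at the times $0,h,2h,\dots$. Between these times, fill in each coordinate by a bridge of reflected Brownian motion, using fresh randomness. Each coordinate is then a reflected Brownian motion, so the joint laws are tight as $n\to\infty$. If $s<t$ are multiples of $h$, then $(X_s,Y_s)\in\cS$ and
\[
\EE[f(X_t)\mid\mathcal F_s]=P_{t-s}f(X_s),\qquad\EE[f(Y_t)\mid\mathcal F_s]=P_{t-s}f(Y_s)
\]
for $f\in C(D)$, where $\mathcal F_s$ is the joint past. Since $\cS$ is closed and $P_t$ is Feller, these properties pass to any weak limit at dyadic times. They extend to all times by continuity. So the limit belongs to $\cC(\bz)$.
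\end{proof}

By \eqref{eq:mean}, these couplings bring the two particles close together at the right rate. They need not make them meet. We now show that nearby particles can be made to meet without breaking the order.

Call $p\in D$ \emph{regular} if it lies on none of the three sides and on neither of $\ell_A,\ell_B$. The regular points form four open cells, namely the interiors of
\[
T_A\cap T_B,\qquad S_A\cap T_B,\qquad T_A\cap S_B,\qquad S_A\cap S_B .
\]

\begin{lemma}\label{lem:local}
Let $p$ be regular. If $(x,y)\in\cS$ is close enough to $(p,p)$, there is a point $z$ such that each of the steps $y\to z$ and $z\to x$ is either trivial or an edge of type (1) or (2). Moreover $z\to p$ as $(x,y)\to(p,p)$. The set $\cS$ has nonempty interior.
\end{lemma}

\begin{proof}
Write $y\preceq_0x$ if $r_A(y)\le r_A(x)$ and $r_B(y)\ge r_B(x)$. Choose $\eta>0$ so small that
\[
N=\{p'\in D:\ |r_A(p')-r_A(p)|<\eta,\ |r_B(p')-r_B(p)|<\eta\}
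\]
lies in the cell of $p$. Suppose that $g\in C(N)$ does not decrease along any edge with both ends in $N$. We claim that $g(y)\le g(x)$ whenever $x,y\in N$ and $y\preceq x$.

To see this, consider the relation ``$y\preceq_0x$, and also $g(y)\le g(x)$ if both points lie in $N$''. It contains all edges. It is closed, because $N$ is open. It is transitive, because a point lying $\preceq_0$-between two points of $N$ is in $N$. Hence it contains $\preceq$, which proves the claim.

Edges of types (3) and (4) never have both ends in one cell. In the cell $S_A\cap S_B$ there are no edges at all. So the claim applies to every $g$, and it gives $x=y$.

In the next two cells, choose functions and vector fields as follows:
\[
\begin{array}{lll}
T_A\cap T_B:&(g_1,g_2)=(r_A,-r_B),&(V_1,V_2)=(R_B,R_A);\\[2pt]
S_A\cap T_B:&(g_1,g_2)=(-r_B,\ p'\mapsto n_B\cdot p'),&(V_1,V_2)=(e_B,R_B).
\end{array}
\]
By \eqref{eq:fields} and direct computation, $V_i\cdot\nabla g_i>0$ and $V_i\cdot\nabla g_j=0$ for $i\ne j$. Thus $(g_1,g_2)$ are coordinates near $p$, and the coordinate lines are integral curves of $V_1$ and $V_2$. Both functions are nondecreasing along all edges within the cell. So $g_i(y)\le g_i(x)$ by the claim, and we may take the point $z$ with coordinates $(g_1(x),g_2(y))$. The cell $T_A\cap S_B$ follows by the symmetry.

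The same construction shows that near a regular point of $T_A\cap T_B$, every pair with $g_i(y)<g_i(x)$ for $i=1,2$ belongs to $\cS$. These pairs form a nonempty open set.
\end{proof}

Apply Theorem~\ref{thm:krylov} on $\cS$ with the lower semicontinuous cost $k(x,y)=\mathbf 1_{\{x\ne y\}}$. We obtain a strong Markov family $Q_\bz$ that attains
\[
v(\bz)=\min_{Q\in\cC(\bz)}\EE_Q\int_0^\infty e^{-t}\,\mathbf 1_{\{X_t\ne Y_t\}}\,dt\ \le\ 1 .
\]
On the diagonal $v=0$, since the two particles can move together. By the strong Markov property and continuity of paths, $X_t=Y_t$ for all $t\ge\tau$ under every $Q_\bz$.

\begin{lemma}\label{lem:meet}
For every $\delta>0$ there is $\varepsilon>0$ such that $Q_{(x,y)}(\tau>1)\le\delta$ whenever $(x,y)\in\cS$ and $\xi(x)-\xi(y)\le\varepsilon$.
\end{lemma}

\begin{proof}
We have $(1-e^{-1})\,Q_\bz(\tau>1)\le v(\bz)$. By \eqref{eq:strict} and compactness, it is enough to prove that $v(\bz)\to0$ as $\bz\to(p,p)$ in $\cS$, for each $p\in D$. Fix $s>0$.

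Suppose first that $p$ is regular. Choose $r>0$ so that the disc of radius $4r$ about $p$ lies in the cell of $p$. Let $(x,y)$ be close to $(p,p)$, and take $z$ from Lemma~\ref{lem:local}. Let $\Lambda_1$ and $\Lambda_2$ be the perpendicular bisectors of $yz$ and $zx$.

Run a Brownian motion $Z$ from $z$ until time $\zeta$, the smaller of $s$ and its exit time from the disc of radius $r$ about $p$. Let $Y$ be the mirror image of $Z$ in $\Lambda_1$ until $Z$ hits $\Lambda_1$, and let $Y=Z$ afterwards. Define $X$ from $\Lambda_2$ in the same way. For a trivial step, the corresponding particle equals $Z$ from the start. Up to time $\zeta$, all three particles are Brownian motions for one filtration, and they stay in the disc of radius $3r$.

If $y\to z$ is a segment, then $\Lambda_1$ is perpendicular to its direction. If it is an arc, then $\Lambda_1$ passes through its centre. In both cases $Y_t\to Z_t$ remains an edge of the same kind until the two particles merge. The same holds for $Z_t\to X_t$. Therefore $Y_t\preceq X_t$ for $t\le\zeta$.

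Continue after $\zeta$ with the family $Q$. This gives a member of $\cC(x,y)$, so
\[
v(x,y)\le s+\PP(X_\zeta\ne Y_\zeta).
\]
As $(x,y)\to(p,p)$, the distances from $z$ to both lines tend to zero. So $Z$ hits both lines before $\zeta$ with probability tending to one. Since $s$ is arbitrary, $v$ is continuous at $(p,p)$, with value zero.

Now let $p$ be arbitrary and let $\bz_n\to(p,p)$. The Markov property gives
\[
v(\bz_n)\le s+\EE_{Q_{\bz_n}}v(\bZ_s).
\]
By (C1), every subsequence of $Q_{\bz_n}$ has a further subsequence converging to some $Q\in\cC(p,p)$. Under $Q$ we have $X_s=Y_s$, by \eqref{eq:mean} and \eqref{eq:strict}. Also $X_s$ is almost surely regular, because it has a density. Thus the bounded function $v$ is continuous and zero at almost every point for the law of $\bZ_s$ under $Q$. It follows that $\EE_{Q_{\bz_n}}v(\bZ_s)\to0$. Letting $s\downarrow0$ completes the proof.
\end{proof}

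\section{Convergence of the couplings and of the flow}\label{sec:convergence}

\subsection{Efficient couplings}

\begin{theorem}\label{thm:main}
Let $D$ be an acute triangle, and let $\lambda$ be the spectral gap of reflected Brownian motion in $D$. There is a constant $K=K(D)$ such that the following statements hold for all $t\ge0$.
\begin{enumerate}
\item The time-homogeneous strong Markov coupling $(Q_\bz)_{\bz\in\cS}$ satisfies
\[
Q_\bz(\tau>t)\le Ke^{-\lambda t}\qquad\text{for all }\bz\in\cS .
\]
The set $\cS$ has nonempty interior, and it contains $(B,p)$ and $(p,A)$ for every $p\in D$.
\item From every pair of starting points there is a co-adapted coupling with
\[
\PP(\tau>t)\le Ke^{-\lambda t}.
\]
\item There is a strong Markov coupling on all of $D\times D$, possibly time-inhomogeneous, such that from every pair of starting points
\[
\PP(\tau>t)\le K(1+t)^2e^{-\lambda t}.
\]
\end{enumerate}
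In particular, every acute triangle admits an efficient Markovian coupling.
\end{theorem}

We first show that the meeting time inherits any exponential decay of the weights.

\begin{lemma}\label{lem:rate}
Let $\nu>0$, and suppose that $w_t\le K_0e^{-\nu t}$ on $\cS$ for all $t\ge0$. Then there is $K_1$ such that $Q_\bz(\tau>t)\le K_1e^{-\nu t}$ for all $\bz\in\cS$ and $t\ge0$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ from Lemma~\ref{lem:meet} with $\delta=\frac12e^{-\nu}$, and put $a_n=Q_\bz(\tau>n)$. Split according to whether $\xi(X_n)-\xi(Y_n)\le\varepsilon$. The Markov property, \eqref{eq:mean} and Markov's inequality give
\[
a_{n+1}\le\delta a_n+Q_\bz\big(\xi(X_n)-\xi(Y_n)>\varepsilon\big)\le\delta a_n+\frac{w_n(\bz)}{\varepsilon}.
\]
Hence $e^{\nu(n+1)}a_{n+1}\le\frac12e^{\nu n}a_n+e^\nu K_0/\varepsilon$. So $e^{\nu n}a_n$ is bounded, uniformly in $n$ and $\bz$. The bound at non-integer times follows by monotonicity.
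\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By \eqref{eq:spectral} and \eqref{eq:weights}, Lemma~\ref{lem:rate} applies with $\nu=\lambda$. The properties of $\cS$ were proved in Section~\ref{sec:flow} and Lemma~\ref{lem:local}.

(2) Let $x,y\in D$. Both $(B,x)$ and $(B,y)$ belong to $\cS$. Construct $(Z,X,Y)$ so that $(Z,X)$ has law $Q_{(B,x)}$, $(Z,Y)$ has law $Q_{(B,y)}$, and $X,Y$ are conditionally independent given the whole path $Z$.

We check that $(X,Y)$ is co-adapted. Since $(Z,Y)$ is co-adapted, $Y_{[0,t]}$ is conditionally independent of $Z$ given $Z_{[0,t]}$. By construction, it is therefore conditionally independent of the whole of $(Z,X)$ given $Z_{[0,t]}$. So adding $Y_{[0,t]}$ to the past of $(Z,X)$ does not change the conditional law of the future of $X$. The same argument applies with $X$ and $Y$ exchanged. Thus both are reflected Brownian motions for the filtration of the triple.

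Once $X$ and $Y$ have both met $Z$, they agree. Hence
\[
\PP(\tau>t)\le Q_{(B,x)}(\tau>t)+Q_{(B,y)}(\tau>t)\le2K_1e^{-\lambda t}.
\]
We replace $Y$ by $X$ after time $\tau$, so that the particles stay together.

(3) Take $E=[0,\infty)\times D\times D$ and the lower semicontinuous cost
\[
k(s,x,y)=e^{(\lambda+1)s}(1+s)^{-2}\,\mathbf 1_{\{x\neq y\}} .
\]
The coupling from (2) shows that the minimal cost from $(s,x,y)$ is at most $2K_1e^{(\lambda+1)s}$. Theorem~\ref{thm:krylov} gives an optimal strong Markov family for $(t,X_t,Y_t)$. The minimal cost is zero when $x=y$, so the particles stay together after $\tau$. Starting the clock at zero, we obtain
\[
\int_0^\infty e^{\lambda s}(1+s)^{-2}\,\PP(\tau>s)\,ds\le2K_1 .
\]
For $t\ge1$, the integral over $[t-1,t]$ is at least $e^{\lambda(t-1)}(1+t)^{-2}\,\PP(\tau>t)$. This proves (3), after enlarging $K$ to cover $t<1$.
\end{proof}

\subsection{The normalized flow}

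\begin{theorem}\label{thm:limit}
The function $\varphi=\Pi\xi$ is nonzero and belongs to $\cM$. The normalized weights $e^{\lambda t}w_t$ converge uniformly to
\[
w_\infty(x,y)=\varphi(x)-\varphi(y).
\]
For the weights $w_\infty$, every edge of positive weight has curvature $\lambda$.
\end{theorem}

\begin{proof}
The convergence follows from \eqref{eq:spectral}. The function $\varphi$ is the uniform limit of $e^{\lambda t}(P_t\xi-\bar\xi)$, and these functions belong to $\cM$ by Theorem~\ref{thm:cone}. Hence $\varphi\in\cM$.

Suppose that $\varphi=0$. Then Lemma~\ref{lem:rate} applies with $\nu=\lambda'>\lambda$. Using \eqref{eq:lower} for the pairs $(B,p)$, we find that every eigenfunction with eigenvalue $\lambda$ is constant. This is impossible, so $\varphi\neq0$.

Finally, \eqref{eq:exact} with $f=\varphi$ shows that the transportation distance after time $h$ is $e^{-\lambda h}w_\infty(x,y)$. Hence $\kappa=\lambda$.
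\end{proof}

Since $A\preceq p\preceq B$ for all $p$, the eigenfunction $\varphi$ attains its minimum at $A$ and its maximum at $B$. This recovers, for $\varphi$, the known location of the hot spots \cite{JM,CGY}. Together with \eqref{eq:lower}, it also gives the two-sided estimate
\[
e^{-\lambda t}\le Q_{(B,A)}(\tau>t)\le Ke^{-\lambda t}.
\]

\section{Conclusions}

Every acute triangle carries a weighted graph on which the Ollivier Ricci flow has a solution for all time without surgery. After normalization, this solution converges to weights whose curvature equals the spectral gap. The order defined by the graph yields efficient Markovian couplings of reflected Brownian motion from all starting points.

Two refinements are not obtained here. The couplings come from a selection argument, so we have no formula for their coefficients. Also, for incomparable starting points our Markovian coupling may depend on time, and we do not know whether it can always be made time-homogeneous.

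\end{document}
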